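\documentclass[11pt]{amsart}
\usepackage[marginratio=1:1,height=614pt,width=410pt,tmargin=110pt]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\divr}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Logarithmic partial regularity in four dimensions]{Logarithmic partial regularity for weak solutions of the Navier-Stokes equations in four space dimensions}
\author{Claude}
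\date{Autonomous unpublished manuscript}

\begin{abstract}
For every solenoidal datum in $L^2(\R^4)$ and every solenoidal force in $L^q_{\mathrm{loc}}\cap L^{3/2}$, $q>3$, the weak solutions of the Navier-Stokes equations obtained from Leray's regularization are shown to be locally bounded outside a closed set which is null for the parabolic Hausdorff measure with gauge $r^2|\log r|^2$. The same holds for all gauges $h$ with $\int_0h^{-1/2}\,dr=\infty$, subject to two monotonicity conditions. The previous bound, due to B.~Wu, was finiteness of the measure with gauge $r^2$. The defect measures of the approximation vanish outside the same set. For suitable weak solutions in three dimensions the proof gives the gauge $r|\log r|^2$, which improves a theorem of Lei and Ren.
\end{abstract}

\maketitle

\section{The Navier-Stokes equations}

\subsection{Introduction}

This paper concerns the size of the singular set of weak solutions of the incompressible Navier-Stokes equations
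\begin{equation}\label{NS}
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \divr u=0
\end{equation}
in $\R^d\times[0,T]$, mainly for $d=4$. The datum $u(\cdot,0)=u_0\in L^2$ and the force $f$ are always assumed to be solenoidal. The \emph{singular set} $S$ consists of the points, at positive times, which have no neighborhood in which $u$ is essentially bounded. For $z=(x,t)$ we write $Q_r(z)=B_r(x)\times(t-r^2,t+r^2)$. For a positive function $h$ defined for small $r>0$, the parabolic Hausdorff measure with gauge $h$ is
\[
\PP^h(A)=\lim_{\delta\to0}\PP^h_\delta(A),\qquad
\PP^h_\delta(A)=\inf\Big\{\sum_ih(\rho_i):A\subset\bigcup_iQ_{\rho_i}(z_i),\ \rho_i\le\delta\Big\}.
\]
For $h(r)=r^s$ it is denoted by $\PP^s$.

Global weak solutions of finite energy go back to Leray \cite{Leray} and Hopf \cite{Hopf}. Their partial regularity theory, begun by Scheffer \cite{Sch77}, is based on the local energy inequality
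\begin{equation}\label{LEI}
\begin{split}
\int|u(t)|^2\phi(t)\,dx&+2\int_{-\infty}^t\!\int|\nabla u|^2\phi\,dxds\\
\le\int_{-\infty}^t\!\int&\Big(|u|^2(\partial_t\phi+\Delta\phi)+(|u|^2+2p)u\cdot\nabla\phi+2f\cdot u\,\phi\Big)dxds.
\end{split}
\end{equation}
A distributional solution in an open set is \emph{suitable} if locally $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $p\in L^{3/2}$, and \eqref{LEI} holds for every test function $\phi\ge0$ and almost every $t$. For $d=3$, Caffarelli, Kohn and Nirenberg \cite{CKN} constructed suitable solutions and proved $\PP^1(S)=0$. Choe and Lewis \cite{CL} obtained the gauge $r|\log r|^\sigma$ for $\sigma<3/44$, and the range of $\sigma$ was enlarged in \cite{RWW,WWZ}. The best result we know is due to Lei and Ren \cite{LR}. They reach $r|\log r|$, and note that their proof allows a further factor $\log\log|\log r|$.

For $d=4$ the energy controls the $L^3_{t,x}$ norm but no higher $L^m_{t,x}$ norm. The cubic terms of \eqref{LEI} may therefore concentrate along an approximating sequence, and it is not known whether suitable solutions exist for all data. Scheffer \cite{Sch78} constructed weak solutions whose singular set has finite $3$-dimensional Hausdorff measure. Dong and Du \cite{DD} showed that the singular set of a smooth solution at its first blow-up time is $\mathcal H^2$-null. Dong and Gu \cite{DG} and Y.~Wang and G.~Wu \cite{WW} proved $\PP^2(S)=0$ for solutions which are assumed to be suitable.

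The work closest to ours is that of B.~Wu \cite{Wu}. He recorded the loss of compactness of $|\nabla u_k|^2$ and $|u_k|^3$ along Leray's approximation by two measures $\lambda$ and $\omega$, called $(u,p,\lambda,\omega)$ a \emph{weak solution set}, and proved $\PP^2(S)<\infty$ without assuming suitability. Zuo \cite{Zuo} extended this to magnetohydrodynamics. The covering argument stops at finiteness because $\lambda$ may charge $S$; see \cite[Remark 3.12]{Wu}. For instance, it does not rule out a point of $\R^4$ which stays singular during a whole time interval. Wu also observes in \cite[Section 1.2]{Wu6} that the local vanishing of $\lambda$ and $\omega$ is unknown. This leaves the following problems.

\smallskip
\textbf{Questions:} In four dimensions, does every finite energy datum have a weak solution with $\PP^2(S)=0$? Do the defect measures vanish outside a small closed set?

\subsection{Main result, new ingredients, and organization}

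We answer both questions positively, and with a gauge larger than $r^2$.

\begin{definition}\label{gauge}
A function $h:(0,r_*]\to(0,\infty)$ is an \emph{admissible gauge} if $h(r)$ is nondecreasing, $h(r)/r^2$ is nonincreasing, and
\begin{equation}\label{osgood}
\int_0^{r_*}\frac{dr}{\sqrt{h(r)}}=\infty .
\end{equation}
\end{definition}

For small $r_*$, examples are $r^2$, $r^2|\log r|^2$ and $r^2|\log r|^2(\log|\log r|)^2$. Weak solution sets are recalled in Definition \ref{wss}; their existence is taken from \cite{Wu}.

\begin{theorem}\label{main}
Let $T>0$, $D=\R^4\times[0,T]$ and $q>3$. Let $u_0\in L^2(\R^4)$ and $f\in L^q_{\mathrm{loc}}(D)\cap L^{3/2}(D)$ be solenoidal. Then \eqref{NS} has a weak solution set $(u,p,\lambda,\omega)$, with $u\in L^\infty_tL^2_x\cap L^2_tH^1_x(D)$ and $p\in L^{3/2}(D)$. For every weak solution set there is a relatively closed set $\Sigma\subset\R^4\times(0,T]$ with the following properties.
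\begin{enumerate}[leftmargin=*]
\item $S\subset\Sigma$, and $\PP^h(\Sigma)=0$ for every admissible gauge $h$. In particular
\[
\PP^2(S)=0\qquad\text{and}\qquad\PP^{\,r^2|\log r|^2}(S)=0.
\]
\item In the open set $(\R^4\times(0,T))\setminus\Sigma$, the measures $\lambda$ and $\omega$ vanish, and \eqref{LEI} holds with equality.
\end{enumerate}
\end{theorem}

In \cite{Wu} regular points are defined by boundedness in backward cylinders, so the singular set considered there is contained in ours. We do not prove \eqref{LEI} across $\Sigma$. Thus the existence of suitable solutions in four dimensions is not settled here.

The following heuristic, which is not part of the proof, explains \eqref{osgood}. Suppose that at the scales $r_j$ of a geometric sequence the singular set occupies $1/h(r_j)$ similar cylinders, which share an energy $X_j$. The Reynolds number in each cylinder is about $(X_jh(r_j))^{1/2}/r_j$. Its reciprocal is the least fraction of energy that viscosity should remove during the passage to the next scale. Hence $X_j^{1/2}-X_{j+1}^{1/2}\gtrsim r_j/\sqrt{h(r_j)}$, which is incompatible with \eqref{osgood}.

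Two ingredients turn this into a proof.
\begin{enumerate}[leftmargin=*]
\item A multiscale form of the critical inequality $\|w\|_3^3\lesssim\|w\|_2\|\nabla w\|_2^2$ (Lemma \ref{multi}). It bounds a weighted sum of cubic oscillations over all scales by one Dirichlet integral. The weights are such that a concentrating bubble contributes essentially at one scale only.
\item A stopping time argument (Proposition \ref{quant}) for the ratio $X$ between the local energy and the mass of a Frostman measure. Inside any cell it finds a smaller cell where $X$ has dropped by a factor $4$, after a run of scales over which $\sum r_j/\sqrt{h(r_j)}\lesssim X^{1/2}$.
\end{enumerate}
The idea of gaining a logarithm by distributing the dissipation among the scales comes from \cite{CL,LR}. As in \cite{Sch78}, we estimate the approximate solutions themselves and pass to the limit only at the end.

Section \ref{sec2} introduces the approximate solutions and proves the multiscale inequality. Section \ref{sec3} contains the partial regularity theory and the proofs of the theorems. A standard energy identity is proved in the appendix.

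\subsection{Connection with suitable weak solutions}

The argument is local and applies also to suitable solutions. By adding a dummy variable, it covers three dimensions as well.

\begin{theorem}\label{suitable}
Let $d\in\{3,4\}$, and let $(u,p)$ be a suitable weak solution in an open subset of $\R^d\times\R$, with solenoidal force $f\in L^q_{\mathrm{loc}}$, $q>(d+2)/2$. For an admissible gauge $h$, put $h_d(r)=r^{d-4}h(r)$. Then $\PP^{h_d}(S)=0$. In particular, for $d=3$,
\[
\PP^{\,r|\log r|^2}(S)=0 .
\]
\end{theorem}

For $d=4$ this improves \cite{DG,WW}. For $d=3$ it doubles the exponent of the logarithm in \cite{LR}.

\subsection{Connection with hyperdissipative equations}

If $h(r)=r^2g(1/r)^2$, then \eqref{osgood} reads $\int^\infty\frac{ds}{s\,g(s)}=\infty$. The same condition occurs when $-\Delta$ is replaced by the multiplier $|\xi|^{(d+2)/2}/g(|\xi|)$. There Tao \cite{Tao} proved global regularity if $\int^\infty\frac{ds}{s\,g(s)^2}=\infty$, and predicted the weaker condition by a cascade heuristic of the above type. The prediction was confirmed by Barbato, Morandin and Romito \cite{BMR}. We use no result from these papers, and we do not claim that \eqref{osgood} is optimal.

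\section{Approximate solutions and local energy inequalities}\label{sec2}

Throughout, $C$ and $c$ are positive absolute constants which may change from line to line, and $[w]_B$ is the mean of $w$ over a ball $B\subset\R^4$. If $w$ depends on time, the mean is taken at each fixed time. The H\"older and Sobolev inequalities give
\begin{equation}\label{sob}
\int_{B_r}|w|^3dx\le C\|w\|_{L^2(B_r)}\int_{B_r}\big(|\nabla w|^2+r^{-2}|w|^2\big)dx .
\end{equation}

\subsection{The regularized equations and weak solution sets}

Let $\chi_k\ge0$ be standard mollifiers on $\R^4$, supported in balls $B_{\ell_k}(0)$ with $\ell_k\to0$. Leray's regularization of \eqref{NS} is
\begin{equation}\label{reg}
\partial_tu_k-\Delta u_k+\big((\chi_k*u_k)\cdot\nabla\big)u_k+\nabla p_k=f,\quad\divr u_k=0,\quad u_k(\cdot,0)=u_0 .
\end{equation}
The next statement is all that we use from \cite{Wu}.

\begin{lemma}[{\cite[Lemmas 2.3, 2.5, 2.6 and 2.8]{Wu}}]\label{exist}
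Let $u_0\in L^2(\R^4)$ and $f\in L^{3/2}(D)$ be solenoidal. There are distributional solutions $(u_k,p_k)$ of \eqref{reg}, with $u_k$ bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x(D)$ and $p_k$ bounded in $L^{3/2}(D)$. Along a subsequence, $u_k\to u$ strongly in $L^2_{\mathrm{loc}}(D)$ and weakly-$*$ in the energy class, $p_k\rightharpoonup p$ in $L^{3/2}(D)$, and
\[
|\nabla u_k|^2dxdt\rightharpoonup|\nabla u|^2dxdt+\lambda,\qquad|u_k|^3dxdt\rightharpoonup|u|^3dxdt+\omega
\]
for some finite nonnegative measures $\lambda,\omega$. The pair $(u,p)$ is a distributional solution of \eqref{NS} with datum $u_0$.
\end{lemma}

\begin{definition}[{\cite[Definition 2.11]{Wu}}]\label{wss}
Any quadruple $(u,p,\lambda,\omega)$ which arises in this way is a \emph{weak solution set}.
\end{definition}

\subsection{Approximate solutions}

Let $\OO\subset\R^4\times\R$ be open. We consider forces for which there is $\beta>0$ such that
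\begin{equation}\label{force}
\sup_{Q_\rho(z)\subset Z}\rho^{-2-\beta}\|f\|_{L^{3/2}(Q_\rho(z))}<\infty\qquad\text{for each compact }Z\subset\OO .
\end{equation}
By H\"older's inequality, $f\in L^q_{\mathrm{loc}}$ with $3<q<\infty$ satisfies \eqref{force} with $\beta=2-6/q$.

\begin{definition}\label{approx}
Let $\ell\ge0$. A triple $(v,b,\pi)$ is an \emph{$\ell$-approximate solution} in $\OO$ with force $f$ if the following hold.
\begin{enumerate}[leftmargin=*]
\item Locally in $\OO$, $v\in L^\infty_tL^2_x\cap L^2_tH^1_x$, $b\in L^3$ and $\pi\in L^{3/2}$. In the sense of distributions, $\divr v=\divr b=0$ and $-\Delta\pi=\partial_i\partial_j(b^iv^j)$.
\item For almost every $t$, all $e\in\R^4$, and all balls with $\overline{B_{r+\ell}(x)}\times\{t\}\subset\OO$,
\begin{equation}\label{drift}
\|b(t)-e\|_{L^3(B_r(x))}\le\|v(t)-e\|_{L^3(B_{r+\ell}(x))}.
\end{equation}
\item For every $0\le\phi\in C_c^\infty(\OO)$ and almost every $t$,
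\begin{equation}\label{LEIb}
\begin{split}
\int|v(t)|^2\phi(t)\,dx&+2\int_{-\infty}^t\!\int|\nabla v|^2\phi\,dxds\\
\le\int_{-\infty}^t\!\int&\Big(|v|^2(\partial_t\phi+\Delta\phi)+(|v|^2b+2\pi v)\cdot\nabla\phi+2f\cdot v\,\phi\Big)dxds .
\end{split}
\end{equation}
\end{enumerate}
\end{definition}

If $(u,p)$ is a suitable weak solution, then $(u,u,p)$ is a $0$-approximate solution.

\begin{lemma}\label{leray}
Extend $u_k$, $p_k$ and $f$ from Lemma \ref{exist} by zero to $t>T$. Then $(u_k,\chi_k*u_k,p_k)$ is an $\ell_k$-approximate solution in $\R^4\times(0,\infty)$. In $\R^4\times(0,T)$ it satisfies \eqref{LEIb} with equality.
\end{lemma}

\begin{proof}
The pressure equation is the divergence of \eqref{reg}. Since $\chi_k*u_k-e=\chi_k*(u_k-e)$, Minkowski's inequality gives \eqref{drift}. Both conditions hold at almost every fixed time, so they survive the extension. For each $k$ the drift $\chi_k*u_k$ is bounded. Hence Lemma \ref{identity} gives equality in \eqref{LEIb} for almost every $t<T$. Dropping the first term and letting $t\uparrow T$, we obtain \eqref{LEIb} for $t>T$.
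\end{proof}

\subsection{A multiscale interpolation inequality}

By \eqref{sob} and Poincar\'e's inequality, the terms with a fixed $j$ in \eqref{multieq} below are controlled by the Dirichlet integral. The content of the lemma is that nothing is lost in the sum over $j$. The proof uses a pointwise comparison with a maximal function, in the manner of Hedberg \cite{Hed}.

\begin{lemma}\label{multi}
Let $U\subset\R^4$ be open and $w\in H^1(U;\R^4)$. Let $J\subset\Z$ be finite, and let $r_j,m_j>0$ satisfy
\begin{equation}\label{lac}
m_j\le\frac{m_i}2\quad\text{and}\quad\frac{m_j}{r_j}\ge\frac{m_i}{r_i}\qquad\text{for all }i<j\text{ in }J .
\end{equation}
For $j\in J$, let $\BB_j$ be a finite family of balls of radius $3r_j$ which covers no point more than $M$ times. Assume that for $B\in\BB_j$ the concentric ball $B^*$ of radius $4r_j$ lies in $U$. Then
\begin{equation}\label{multieq}
\sum_{j\in J}\sum_{B\in\BB_j}\frac{m_j}{m_j^2+\|w\|_{L^2(B^*)}^2}\int_B|w-[w]_B|^3dx\le CM\int_U|\nabla w|^2dx .
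\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the Hardy-Littlewood maximal operator. Fix a Lebesgue point $x$ of $w$ at which $\mathcal M(\mathbf 1_U|\nabla w|)$ is finite, and put
\[
V=|w(x)|,\qquad\Lambda=C_0\,\mathcal M(\mathbf 1_U|\nabla w|)(x).
\]
Let $x\in B\in\BB_j$, and write $r=r_j$, $m=m_j$, $a=\|w\|_{L^2(B^*)}$. We have $B_r(x)\subset B^*\subset B_{7r}(x)\cap U$. Apply the $L^1$ Poincar\'e inequality on the balls $B_{2^{-l}\rho}(x)$, $l\ge0$, and on $B^*$, and sum the differences of consecutive means. If the absolute constant $C_0$ is large enough, this gives
\begin{equation}\label{poinc}
|w(x)-[w]_{B_\rho(x)}|\le\tfrac12\rho\Lambda\quad(0<\rho\le r),\qquad|w(x)-[w]_B|\le r\Lambda .
\end{equation}
If $\Lambda=0$ or $a=0$, then $w(x)=[w]_B$ and there is nothing to estimate. So assume $\Lambda,a>0$. Since $|[w]_B|\le Car^{-2}$,
\begin{equation}\label{two}
|w(x)-[w]_B|^3\le C\min(r\Lambda,ar^{-2})^3+C\min(r\Lambda,V)^3 .
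\end{equation}
Let $\psi(y)=\min(y,1/y)$ for $y>0$.

The first cube in \eqref{two} is at most $r^3\Lambda^3$, and also at most $\Lambda a^2r^{-3}$. Therefore
\begin{equation}\label{term1}
\frac m{m^2+a^2}\min(r\Lambda,ar^{-2})^3\le\min\Big(\frac{r^3\Lambda^3}m,\frac{m\Lambda}{r^3}\Big)=\Lambda^2\,\psi\Big(\frac m{r^3\Lambda}\Big).
\end{equation}

The second cube vanishes if $V=0$. Otherwise put $s=V/\Lambda$, a length which depends on $x$ but not on $B$. For $\rho=\min(r,s)$, \eqref{poinc} shows $|[w]_{B_\rho(x)}|\ge V/2$. Hence
\[
a\ge cV\min(r,s)^2 .
\]
If $r\le s$, we use $m/(m^2+a^2)\le1/a$ and get
\begin{equation}\label{term2}
\frac m{m^2+a^2}\min(r\Lambda,V)^3\le\frac{Cr^3\Lambda^3}{Vr^2}=C\Lambda^2\,\psi\Big(\frac rs\Big).
\end{equation}
If $r>s$, we use $V^3=\Lambda^2Vs^2$ and get
\begin{equation}\label{term3}
\frac m{m^2+a^2}\min(r\Lambda,V)^3\le C\Lambda^2\frac{m\,Vs^2}{m^2+(Vs^2)^2}\le C\Lambda^2\,\psi\Big(\frac m{Vs^2}\Big).
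\end{equation}

By \eqref{lac}, from one element of $J$ to the next, both $m_j$ and $r_j$ decrease by a factor of at least $2$, while $m_j/r_j^3$ increases by a factor of at least $4$. The sum of $\psi$ over a constant multiple of any of these three sequences is thus at most $4$. Summing \eqref{term1}--\eqref{term3}, we find
\[
\sum_{j\in J}\sum_{B\in\BB_j}\frac{m_j\,\mathbf 1_B(x)}{m_j^2+\|w\|_{L^2(B^*)}^2}|w(x)-[w]_B|^3\le CM\big(\mathcal M(\mathbf 1_U|\nabla w|)(x)\big)^2 .
\]
Integrate in $x$ and use the boundedness of $\mathcal M$ on $L^2(\R^4)$.
\end{proof}

\section{Partial regularity theory}\label{sec3}

\subsection{Dimensionless estimates}

Let $(v,b,\pi)$ be an $\ell$-approximate solution in $\OO$ whose force satisfies \eqref{force}. For $z=(x,t)$ and $Q_r(z)\Subset\OO$, define
\begin{align*}
E(z,r)&=r^{-2}\esssup_{|s-t|<r^2}\int_{B_r(x)}|v(s)|^2+r^{-2}\iint_{Q_r(z)}|\nabla v|^2,\\
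G(z,r)&=r^{-3}\iint_{Q_r(z)}|v|^3,\\
\Phi(z,r)&=r^{-3}\iint_{Q_r(z)}\big(|v|^3+|\pi|^{3/2}\big),\\
H(z,r)&=r^{-3}\iint_{Q_r(z)}|v-[v]_{B_r(x)}|^3,\\
L(z,r)&=r^{-3}\iint_{Q_r(z)}|\pi-[\pi]_{B_r(x)}|^{3/2},\\
F(z,r)&=r^{1+\beta}\sup_{Q_\rho(z')\subset Q_r(z)}\rho^{-2-\beta}\|f\|_{L^{3/2}(Q_\rho(z'))}.
\end{align*}
We omit the center when it is fixed. The scaling
\[
(v,b,\pi,f)\mapsto(Rv,Rb,R^2\pi,R^3f)(Rx,R^2t)
\]
produces an $(\ell/R)$-approximate solution, whose quantities at radius $r/R$ equal the original ones at radius $r$. Note that $H\le8G$.

The estimates of this subsection are versions of classical ones \cite{CKN,Lin,Wu}. We include the proofs to show that they are uniform in the regularization.

\begin{lemma}\label{energy}
If $Q_r(z)\Subset\OO$ and $r\ge4\ell$, then
\begin{align}
G(r)&\le CE(r)^{3/2},\label{GE}\\
E(r/2)&\le C\big(\Phi(r)^{2/3}+\Phi(r)+F(r)\Phi(r)^{1/3}\big).\label{EPhi}
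\end{align}
\end{lemma}

\begin{proof}
Take $z=0$ and $r=1$. Integrating \eqref{sob} in time gives \eqref{GE}. For \eqref{EPhi}, use \eqref{LEIb} with a cutoff supported in $Q_{3/4}$ and equal to $1$ on $Q_{1/2}$. Then apply H\"older's inequality and the bound $\|b\|_{L^3(Q_{3/4})}\le\|v\|_{L^3(Q_1)}$ from \eqref{drift}.
\end{proof}

\begin{lemma}\label{decay}
If $Q_r(z)\Subset\OO$, $r\ge4\ell$ and $0<\theta\le1/4$, then
\begin{align}
\Phi(\theta r)&\le C\theta\,\Phi(r)+C\theta^{-3}H(r),\label{decPhi}\\
L(\theta r)&\le C\theta^{5/2}L(r)+C\theta^{-3}H(r).\label{decL}
\end{align}
\end{lemma}

\begin{proof}
Take $z=0$ and $r=1$, fix a time, and let $e=[v]_{B_1}$. Since $v$ and $b$ are solenoidal, $-\Delta\pi=\partial_i\partial_j\big((b-e)^i(v-e)^j\big)$. With the Riesz transforms $\mathcal R_i$, put
\[
\pi_1=\mathcal R_i\mathcal R_j\big(\mathbf 1_{B_{1/2}}(b-e)^i(v-e)^j\big),\qquad\pi_2=\pi-\pi_1 .
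\]
The Calder\'on-Zygmund inequality and \eqref{drift} give
\[
\int_{\R^4}|\pi_1|^{3/2}\le C\int_{B_1}|v-e|^3 .
\]
The function $\pi_2$ is harmonic in $B_{1/2}$. The interior bounds for $\pi_2$ and $\nabla\pi_2$ on $B_{1/4}$ give
\begin{align*}
\int_{B_\theta}|\pi_2|^{3/2}&\le C\theta^4\int_{B_{1/2}}\big(|\pi|^{3/2}+|\pi_1|^{3/2}\big),\\
\int_{B_\theta}|\pi_2-[\pi_2]_{B_\theta}|^{3/2}&\le C\theta^{11/2}\int_{B_{1/2}}\big(|\pi-[\pi]_{B_1}|^{3/2}+|\pi_1|^{3/2}\big).
\end{align*}
Moreover, by Jensen's inequality,
\[
\int_{B_\theta}|v|^3\le4\theta^4\int_{B_1}|v|^3+4\int_{B_1}|v-e|^3 .
\]
Integrating these bounds over $|t|<\theta^2$ and dividing by $\theta^3$ proves both claims.
\end{proof}

We shall apply \eqref{decPhi} along a grid. Let $N\ge32$ be an integer and $r_j=N^{-j}$. A \emph{cell of generation $j$} is a set
\[
P=\prod_{l=1}^4\big[k_lr_j,(k_l+1)r_j\big)\times\big[k_0r_j^2,(k_0+1)r_j^2\big),\qquad k_0,\dots,k_4\in\Z .
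\]
The cells of generation $j$ partition $\R^4\times\R$, and each is a union of cells of generation $j+1$. If $z,z'\in P$, then $P\subset Q_{2r_j}(z)$ and $Q_{r_j}(z')\subset Q_{3r_j}(z)$.

\begin{lemma}\label{step}
There are absolute constants $N\ge32$ and $c_0>0$ with the following property. Let $z,z'$ lie in one cell of generation $j$, with $Q_{8r_j}(z)\Subset\OO$ and $r_j\ge4\ell$. Then
\[
\Phi(z',8r_{j+1})\le N^3\Phi(z,8r_j).
\]
If $H(z,3r_j)<c_0\Phi(z,8r_j)$, then
\[
\Phi(z',8r_{j+1})\le\tfrac12\Phi(z,8r_j).
\]
\end{lemma}

\begin{proof}
The first bound follows from the inclusion of the cylinders. In the same way, $\Phi(z',r_j)\le C\Phi(z,8r_j)$ and $H(z',r_j)\le CH(z,3r_j)$. So \eqref{decPhi}, with center $z'$ and $\theta=8/N$, gives
\[
\Phi(z',8r_{j+1})\le C_1N^{-1}\Phi(z,8r_j)+C_1N^3H(z,3r_j),
\]
where $C_1$ does not depend on $N$. Take $N\ge\max(32,4C_1)$ and $c_0=(4C_1N^3)^{-1}$.
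\end{proof}

From now on $N$ and $c_0$ are fixed.

\subsection{Partial regularity results}

We begin with an $\varepsilon$-regularity statement which holds down to the regularization length. Its proof is the induction of \cite[Proposition 1]{CKN}; a version for weak solution sets is \cite[Proposition 3.7]{Wu}.

\begin{proposition}\label{epsreg}
There are an absolute constant $\varepsilon\in(0,1)$ and a constant $\kappa=\kappa(\beta)\in(0,1)$ with the following property. If an $\ell$-approximate solution satisfies $\Phi(z_0,R)\le\varepsilon$ and $F(z_0,R)\le\kappa$ on a cylinder $Q_R(z_0)\Subset\OO$, then
\[
E(z,r)\le C(r/R)^2
\]
for all $z\in Q_{R/2}(z_0)$ and all $r>0$ with $4\ell\le r\le R/16$.
\end{proposition}

\begin{proof}
Scale to $R=1$ and translate $z$ to the origin, so that $Q_{1/2}\subset Q_1(z_0)$. Let $\rho_i=2^{-i}$. For an absolute constant $\eta\in(0,2^{-36}]$ to be fixed, set
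\[
\varepsilon=\eta^{3/2},\qquad\kappa=\eta^{2/3}(1-2^{-\beta}).
\]
The bound
\begin{equation}\label{ind}
G(\rho_i)\le\eta\rho_i^3
\end{equation}
then holds for $i=1,2,3$. Let $n\ge4$ with $\rho_n\ge4\ell$, and assume \eqref{ind} for $1\le i<n$.

\medskip\noindent
\textbf{Claim 1:} \textit{$L(\rho_i)\le C\eta\rho_i^{9/4}$ for $1\le i<n$.}

Since $9/4<5/2$, by \eqref{decL} and \eqref{ind} there is an absolute integer $l\ge2$ such that
\[
\rho_{i+l}^{-9/4}L(\rho_{i+l})\le\tfrac12\rho_i^{-9/4}L(\rho_i)+C\eta\qquad(1\le i<n).
\]
For $1\le i\le l$ we have $L(\rho_i)\le C\varepsilon$. The claim follows by iteration.

\medskip\noindent
\textbf{Claim 2:} \textit{$E(\rho_n)\le C\eta\rho_n^2$.}

Only times $t\le\rho_n^2$ matter. For these times the function
\[
\Gamma(x,t)=(2\rho_n^2-t)^{-2}\exp\Big(-\frac{|x|^2}{4(2\rho_n^2-t)}\Big)
\]
solves $\partial_t\Gamma+\Delta\Gamma=0$. It satisfies $\Gamma\ge c\rho_n^{-4}$ on $Q_{\rho_n}$, and
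\[
\Gamma\le C\big(\rho_n+|x|+|t|^{1/2}\big)^{-4},\qquad|\nabla\Gamma|\le C\big(\rho_n+|x|+|t|^{1/2}\big)^{-5}.
\]
Fix $0\le\zeta\in C_c^\infty(Q_{3/4})$ equal to $1$ on $Q_{1/2}$, and let $\zeta_i(x,t)=\zeta(x/\rho_i,t/\rho_i^2)$. Write
\[
\phi=\zeta_1\Gamma=\sum_{i=1}^{n-1}\phi_i,\qquad\phi_i=(\zeta_i-\zeta_{i+1})\Gamma\quad(i\le n-2),\qquad\phi_{n-1}=\zeta_{n-1}\Gamma .
\]
Then $|\partial_t\phi+\Delta\phi|\le C$. Each $\phi_i$ is supported in $Q_{3\rho_i/4}$, with $|\phi_i|\le C\rho_i^{-4}$ and $|\nabla\phi_i|\le C\rho_i^{-5}$.

We use $\phi$ in \eqref{LEIb}, after cutting it off at times later than $\rho_n^2$. Since $\divr v=0$, we may replace $\pi$ by $\pi-[\pi]_{B_{\rho_i}}$ in the integral of $\pi v\cdot\nabla\phi_i$. By H\"older's inequality, \eqref{drift}, \eqref{ind} and Claim 1,
\begin{align*}
\rho_n^{-2}E(\rho_n)&\le C\varepsilon^{2/3}+C\sum_{i=1}^{n-1}\rho_i^{-2}\big(G(\rho_i)+L(\rho_i)\big)\\
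&\qquad+C\sum_{i=1}^{n-1}\rho_i^{-4}\|v\|_{L^3(Q_{\rho_i})}\|f\|_{L^{3/2}(Q_{\rho_i})}\\
&\le C\eta+C\eta\sum_{i\ge1}\rho_i^{1/4}+C\eta^{1/3}\kappa\sum_{i\ge1}\rho_i^\beta\le C\eta .
\end{align*}
This proves Claim 2.

\medskip
By \eqref{GE}, $G(\rho_n)\le C\eta^{3/2}\rho_n^3$. The constant is independent of $n$ and $\eta$, so for small $\eta$ we get \eqref{ind} for $i=n$. Thus Claim 2 holds for all $n\ge4$ with $\rho_n\ge4\ell$. Finally, if $\rho_{n+1}<r\le\rho_n$, then $E(r)\le4E(\rho_n)$.
\end{proof}

The next proposition is the main step. It limits the mass which a Frostman measure can give to points where $\Phi$ stays large over a finite range of scales. Fix an admissible gauge $h$ and put
\[
\tau_j=\frac{r_j}{\sqrt{h(r_j)}}\qquad(r_j\le r_*).
\]
Since $h(r)/r^2$ is nonincreasing in $r$, the sequence $\tau_j$ is nonincreasing in $j$. Since $h$ is nondecreasing, $\int_{r_j}^{r_{j-1}}h^{-1/2}dr\le N\tau_j$. Hence \eqref{osgood} implies
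\begin{equation}\label{div}
\sum_j\tau_j=\infty .
\end{equation}
Given a compact set $Z\subset\OO$, let $\TT_j$ be the finite family of cells of generation $j$ which meet $Z$. For each such cell $P$, choose a point $z_P=(x_P,t_P)\in P\cap Z$.

\begin{proposition}\label{quant}
Let $(v,b,\pi)$ be an $\ell$-approximate solution in $\OO$, and let $\mu$ be a Borel measure carried by $Z$. Let $i_0<n$ be integers with $r_{i_0}\le r_*$ and $r_n\ge4\ell$. Suppose that for $i_0\le j\le n$ and all $P\in\TT_j$ we have $Q_{8r_j}(z_P)\Subset\OO$ and
\begin{equation}\label{hyp}
\Phi(z_P,8r_j)\ge\frac\varepsilon2,\qquad F(z_P,8r_j)\le1,\qquad0<\mu(P)\le h(r_j).
\end{equation}
Then every $P\in\TT_{i_0}$ satisfies
\begin{equation}\label{quanteq}
\mu(P)\le C\,r_{i_0}^2\,\Phi(z_P,8r_{i_0})\Big(\sum_{j=i_0}^{n-1}\tau_j\Big)^{-2}.
\end{equation}
\end{proposition}

\begin{proof}
For $P\in\TT_j$, write
\[
\Phi(P)=\Phi(z_P,8r_j),\qquad H(P)=H(z_P,3r_j),\qquad X(P)=\frac{r_j^2\Phi(P)}{\mu(P)} .
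\]
Call $P$ \emph{active} if $H(P)\ge c_0\Phi(P)$. Because $\varepsilon$ is absolute, \eqref{EPhi} and \eqref{hyp} give
\begin{equation}\label{EP}
E(z_P,4r_j)\le C\Phi(P).
\end{equation}

Fix $i$ with $i_0\le i<n$ and a cell $P_0\in\TT_i$, and let $X=X(P_0)$. Let $i'$ be the least $j\in(i,n]$ for which some $P\in\TT_j$ with $P\subset P_0$ has $X(P)\le X/4$. If there is no such $j$, let $i'=n$. We shall prove
\begin{equation}\label{run}
\sum_{j=i}^{i'-1}\tau_j\le CX^{1/2}.
\end{equation}
Since $\mu(P_0)\le h(r_i)$ and $\Phi(P_0)\ge\varepsilon/2$, we have
\begin{equation}\label{top}
\tau_i\,\Phi(P_0)^{1/2}\le X^{1/2},\qquad\tau_i\le CX^{1/2}.
\end{equation}
Let $\mathcal A_j$ be the family of active cells of $\TT_j$ contained in $P_0$, and let
\[
\alpha_j=\frac1{\mu(P_0)}\sum_{P\in\mathcal A_j}\mu(P)\in[0,1].
\]

\medskip\noindent
\textbf{Claim 1:} $\displaystyle\sum_{j=i}^{i'-1}\tau_j\le CX^{1/2}+C\sum_{j=i}^{i'-1}\tau_j\alpha_j$.

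\begin{proof}[Proof of Claim 1]
For $z\in Z\cap P_0$, let $P_j(z)\in\TT_j$ be the cell containing $z$, and put $y_j=\log_2\big(2\Phi(P_j(z))/\varepsilon\big)\ge0$. By Lemma \ref{step}, $y_{j+1}\le y_j+3\log_2N$ always holds, and $y_{j+1}\le y_j-1$ if $P_j(z)$ is not active. Thus
\begin{equation}\label{count}
1\le y_j-y_{j+1}+C\,\mathbf 1_{\{P_j(z)\in\mathcal A_j\}}\qquad(i\le j<i').
\end{equation}
Since $\tau_j$ is nonincreasing and $y_j\ge0$, \eqref{top} gives
\[
\sum_{j=i}^{i'-1}\tau_j(y_j-y_{j+1})\le\sum_{j=i}^{i'-1}(\tau_jy_j-\tau_{j+1}y_{j+1})\le\tau_iy_i\le C\tau_i\Phi(P_0)^{1/2}\le CX^{1/2}.
\]
Multiply \eqref{count} by $\tau_j$, sum over $j$, and average over $z\in Z\cap P_0$ with respect to $\mu$.
\end{proof}

\noindent
\textbf{Claim 2:} $\displaystyle\sum_{j=i}^{i'-1}\tau_j\alpha_j\le CX^{1/2}$.

\begin{proof}[Proof of Claim 2]
Let $J=\{j:i\le j<i',\ \tau_{j+1}\ge\tau_j/2\}$. The other indices satisfy $\tau_j\le2(\tau_j-\tau_{j+1})$, so together they contribute at most $2\tau_i\le CX^{1/2}$. It remains to sum over $J$. Put
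\[
m_j=\big(Xh(r_j)\big)^{1/2}=X^{1/2}\frac{r_j}{\tau_j}.
\]
The sequence $m_j$ is nonincreasing, $m_j/r_j$ is nondecreasing, and $m_{j+1}\le2m_j/N\le m_j/2$ for $j\in J$. Hence \eqref{lac} holds on $J$.

For $P\in\mathcal A_j$ we have $Q_{4r_j}(z_P)\subset Q_{4r_i}(z_{P_0})$. Indeed, if $j=i$ then $P=P_0$, and if $j>i$ then $4r_j\le r_i$. For fixed $j$, the cylinders $Q_{3r_j}(z_P)$ have overlap bounded by an absolute constant, because $z\in Q_{3r_j}(z_P)$ implies $P\subset Q_{5r_j}(z)$.

For almost every $t$ with $|t-t_{P_0}|<16r_i^2$, apply Lemma \ref{multi} to $w=v(t)$ on $U=B_{4r_i}(x_{P_0})$. For $\BB_j$ take the balls $B_{3r_j}(x_P)$, indexed by those $P\in\mathcal A_j$ with $|t-t_P|<9r_j^2$. By \eqref{EP}, these balls satisfy $\|v(t)\|^2_{L^2(B^*)}\le Cr_j^2\Phi(P)$. We integrate in $t$ and use \eqref{EP} for $P_0$ to obtain
\begin{equation}\label{pack}
\sum_{j\in J}\sum_{P\in\mathcal A_j}\frac{m_j\,r_j^3H(P)}{m_j^2+r_j^2\Phi(P)}\le C\iint_{Q_{4r_i}(z_{P_0})}|\nabla v|^2\le Cr_i^2\Phi(P_0)=CX\mu(P_0).
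\end{equation}

Now let $j\in J$, $P\in\mathcal A_j$ and $Y=r_j^2\Phi(P)$. The definition of $i'$ gives $Y\ge X\mu(P)/4$, and \eqref{hyp} gives $m_j^2\ge X\mu(P)$. Since $P$ is active, its term in \eqref{pack} is at least
\[
c_0\frac{r_j}{m_j}\cdot\frac{m_j^2Y}{m_j^2+Y}\ge\frac{c_0}2\,\tau_jX^{-1/2}\min(m_j^2,Y)\ge\frac{c_0}8\,\tau_jX^{1/2}\mu(P).
\]
Therefore $X^{1/2}\mu(P_0)\sum_{j\in J}\tau_j\alpha_j\le CX\mu(P_0)$, which proves the claim.
\end{proof}

The two claims give \eqref{run}. Now start with a cell $P\in\TT_{i_0}$ in the role of $P_0$. If $i'<n$, there is a cell of generation $i'$ inside it on which $X$ is at most $X(P)/4$, and we apply \eqref{run} to that cell. After finitely many repetitions we reach generation $n$. Adding the resulting inequalities, we get
\[
\sum_{j=i_0}^{n-1}\tau_j\le CX(P)^{1/2}\sum_{l\ge0}2^{-l},
\]
which is \eqref{quanteq}.
\end{proof}

We now pass to the limit. Let $(v_k,b_k,\pi_k)$ be $\ell_k$-approximate solutions in $\OO$ with a common force satisfying \eqref{force}. Assume that
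\begin{equation}\label{seq}
\ell_k\to0,\qquad v_k\rightharpoonup u\ \text{ in }L^3_{\mathrm{loc}}(\OO),\qquad\pi_k\text{ is bounded in }L^{3/2}_{\mathrm{loc}}(\OO).
\end{equation}
A subscript $k$ marks the dimensionless quantities of the $k$-th triple.

\begin{definition}\label{Sigma}
A cylinder $Q_R(z_0)\Subset\OO$ is \emph{good} if
\[
F(z_0,R)\le\kappa\qquad\text{and}\qquad\liminf_{k\to\infty}\Phi_k(z_0,R)<\varepsilon .
\]
The \emph{concentration set} $\Sigma$ is the complement in $\OO$ of the union of all $Q_{R/2}(z_0)$ such that $Q_R(z_0)$ is good.
\end{definition}

The set $\Sigma$ is relatively closed in $\OO$ and does not depend on the gauge.

\begin{proposition}\label{null}
Under \eqref{seq}, $u$ is locally bounded in $\OO\setminus\Sigma$, and $\PP^h(\Sigma)=0$ for every admissible gauge $h$.
\end{proposition}

\begin{proof}
Let $Q_R(z_0)$ be good. Proposition \ref{epsreg} applies along a subsequence. By \eqref{GE} and weak lower semicontinuity,
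\[
\iint_{Q_r(z)}|u|^3\le CR^{-3}r^6\qquad\text{for }z\in Q_{R/2}(z_0),\ 0<r\le R/16 .
\]
Lebesgue's differentiation theorem for parabolic cylinders gives $|u|\le C/R$ almost everywhere in $Q_{R/2}(z_0)$. This proves the first assertion.

Since $\Sigma$ is a countable union of compact sets, it remains to show that $\PP^h(Z)=0$ for every nonempty compact $Z\subset\Sigma$. Fix a compact neighborhood $Z'\subset\OO$ of $Z$, and let
\[
K=\sup_k\iint_{Z'}\big(|v_k|^3+|\pi_k|^{3/2}\big)<\infty .
\]
Take any $i_0$ so large that $2r_{i_0}\le r_*$, and that $Q_r(z)\subset Z'$ and $F(z,r)\le\kappa$ for all $z\in Z$ and $r\le8r_{i_0}$. This is possible by \eqref{force}. Let $n>i_0$.

No cylinder centered in $\Sigma$ is good. Hence $\liminf_k\Phi_k(z_P,8r_j)\ge\varepsilon$ for each of the finitely many cells $P\in\TT_j$, $i_0\le j\le n$. We can therefore fix one $k$ such that $4\ell_k\le r_n$ and $\Phi_k(z_P,8r_j)\ge\varepsilon/2$ for all these cells.

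Next we carry out finitely many steps of Frostman's construction; compare \cite[Theorem 8.8]{Mat}. Begin with the measure $\sum_{P\in\TT_n}h(r_n)\delta_{z_P}$. For $j=n-1,\dots,i_0$ in turn, on each cell of $\TT_j$ whose current mass exceeds $h(r_j)$, multiply the measure by the constant which reduces that mass to $h(r_j)$. The resulting measure $\mu$ is carried by $Z$, and
\[
0<\mu(P)\le h(r_j)\qquad(P\in\TT_j,\ i_0\le j\le n).
\]
Call such a cell \emph{full} if equality holds on the right. Each cell of $\TT_n$ lies in a full cell, namely the largest cell containing it on which a reduction was made, or the cell itself if there was none. The maximal full cells are thus disjoint and cover $Z$. Since $P\subset Q_{2r_j}(z_P)$ and $h(2r_j)\le4h(r_j)$, it follows that $\PP^h_{2r_{i_0}}(Z)\le4\mu(Z)$.

Apply Proposition \ref{quant} to $(v_k,b_k,\pi_k)$ and $\mu$, and sum over $P\in\TT_{i_0}$. The cylinders $Q_{8r_{i_0}}(z_P)$ have bounded overlap, so
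\[
\PP^h_{2r_{i_0}}(Z)\le4\mu(Z)\le\frac{CK}{r_{i_0}}\Big(\sum_{j=i_0}^{n-1}\tau_j\Big)^{-2}.
\]
Letting $n\to\infty$ and using \eqref{div}, we obtain $\PP^h_{2r_{i_0}}(Z)=0$. This holds for all large $i_0$, so $\PP^h(Z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence is Lemma \ref{exist}. Let $(u,p,\lambda,\omega)$ be any weak solution set, and extend it, its approximating sequence and $f$ by zero to $t>T$. By Lemma \ref{leray} and \eqref{sob}, the triples $(u_k,\chi_k*u_k,p_k)$ are approximate solutions satisfying \eqref{seq} in $\OO=\R^4\times(0,\infty)$. Their concentration set $\Sigma$ lies in $\{t\le T\}$, and Proposition \ref{null} gives (1).

For (2), let $Q_R(z_0)$ be good, and let $W\Subset W'=Q_{R/2}(z_0)\cap\{t<T\}$ be open. We pass to a subsequence with $\Phi_k(z_0,R)\le\varepsilon$; this does not change $\lambda$ or $\omega$. For small $r$, cover $W$ by cylinders $Q_r(z)\subset W'$ with bounded overlap. For large $k$, Proposition \ref{epsreg} gives
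\[
\|u_k\|_{L^\infty_tL^2_x(Q_r(z))}\le Cr^2/R,
\]
and $u$ inherits the same bound. We apply \eqref{sob} to $u_k-u$, integrate in time and sum over the cylinders:
\[
\iint_W|u_k-u|^3\le\frac CR\iint_{W'}\big(r^2|\nabla(u_k-u)|^2+|u_k-u|^2\big).
\]
Let $k\to\infty$ and then $r\to0$. We find that $u_k\to u$ in $L^3(W)$, and so $\omega=0$ in $W$.

It follows that $\chi_k*u_k\to u$ in $L^3_{\mathrm{loc}}(W)$. As $p_k\rightharpoonup p$ in $L^{3/2}$, we can pass to the limit in the energy equality of Lemma \ref{leray}. For $0\le\phi\in C_c^\infty(W)$ this gives
\begin{multline*}
2\iint|\nabla u|^2\phi+2\int\phi\,d\lambda\\
=\iint\Big(|u|^2(\partial_t\phi+\Delta\phi)+(|u|^2+2p)u\cdot\nabla\phi+2f\cdot u\,\phi\Big).
\end{multline*}
On the other hand, $u$ is locally bounded in $(\R^4\times(0,T))\setminus\Sigma$. By Lemma \ref{identity} with $b=v=u$, equality holds in \eqref{LEI} in that set. Comparing the two identities yields $\int\phi\,d\lambda=0$. The sets $W$ cover $(\R^4\times(0,T))\setminus\Sigma$, so (2) is proved.
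\end{proof}

\begin{proof}[Proof of Theorem \ref{suitable}]
For $d=4$, apply Proposition \ref{null} to the constant sequence $(u,u,p)$ with $\ell_k=0$.

For $d=3$, regard $\tilde u=(u,0)$, $\tilde p=p$ and $\tilde f=(f,0)$ as functions of $(x,x_4,t)$ which do not depend on $x_4$. They form a suitable weak solution in four dimensions, since \eqref{LEI} for a test function $\phi$ is the three-dimensional inequality for $\int\phi\,dx_4$. On compact sets, H\"older's inequality bounds $\|\tilde f\|_{L^{3/2}(Q_\rho)}$ by a constant times $\rho^{4-5/q}$. So \eqref{force} holds with $\beta=2-5/q>0$.

The singular set of $\tilde u$ is $\tilde S=\{(x,x_4,t):(x,t)\in S,\ x_4\in\R\}$, and Proposition \ref{null} gives $\PP^h(\tilde S)=0$. Let cylinders $Q_{\rho_i}(z_i)$ with $\rho_i\le\delta$ cover $\tilde S$, and let $s_i$ be the $x_4$-coordinate of $z_i$. For each $s$, the projections of the cylinders with $|s-s_i|<\rho_i$ cover $S$. Therefore
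\[
\PP^{h_3}_\delta(S)\le\int_0^1\sum_{i:\,|s-s_i|<\rho_i}\frac{h(\rho_i)}{\rho_i}\,ds\le2\sum_ih(\rho_i).
\]
The right-hand side can be made arbitrarily small, for every $\delta$.
\end{proof}

\begin{remark}
Projecting to the time axis, we see that in Theorem \ref{main} the set of singular times is null for the Hausdorff measure on $\R$ with gauge $s|\log s|^2$. Also, if a suitable weak solution in a cylinder and its force have the required integrability up to the final time, then Theorem \ref{suitable} covers the singular points in the final time slice. Indeed, the extension by zero remains an approximate solution, as in Lemma \ref{leray}.
\end{remark}

\appendix

\section{The local energy identity for a bounded drift}

\begin{lemma}\label{identity}
Suppose that, locally in an open set $\OO\subset\R^4\times\R$, we have $v\in L^\infty_tL^2_x\cap L^2_tH^1_x$, $b\in L^\infty$ and $\pi,f\in L^{3/2}$. If
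\[
\partial_tv-\Delta v+(b\cdot\nabla)v+\nabla\pi=f,\qquad\divr v=\divr b=0
\]
in the sense of distributions, then \eqref{LEIb} holds with equality.
\end{lemma}

\begin{proof}
Let a superscript $\sigma$ denote mollification in space and time at length $\sigma$. For $\phi\in C_c^\infty(\OO)$ and small $\sigma$, multiply the mollified equation by $2v^\sigma\phi$ and integrate by parts:
\begin{align*}
2\iint|\nabla v^\sigma|^2\phi=\iint\Big(&|v^\sigma|^2(\partial_t\phi+\Delta\phi)+2\pi^\sigma v^\sigma\cdot\nabla\phi\\
&+2f^\sigma\cdot v^\sigma\phi-2\big((b\cdot\nabla)v\big)^\sigma\cdot v^\sigma\phi\Big).
\end{align*}
Locally, $v\in L^3$ by \eqref{sob}, and $(b\cdot\nabla)v\in L^2$. Hence every term converges as $\sigma\to0$. Because $\divr b=0$, the last one tends to
\[
-\iint\phi\,b\cdot\nabla|v|^2=\iint|v|^2b\cdot\nabla\phi .
\]
This is the identity for times $t$ beyond the support of $\phi$. Multiplying $\phi$ by smooth approximations of $\mathbf 1_{(-\infty,t)}$ gives it at every Lebesgue point $t$ of the function $s\mapsto\int|v(s)|^2\phi(s)\,dx$.
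\end{proof}

\end{document}
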